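\documentclass[letterpaper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SLi}{\SL_\infty(\Fq)}
\newcommand{\GLi}{\GL_\infty(\Fq)}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hV}{\widehat V}
\newcommand{\hE}{\widehat E}
\newcommand{\eps}{\varepsilon}

\title[Invariant random subgroups via transvections]
{Invariant random subgroups of the finitary special linear group via transvections}
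\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atar and Levit proved that every non-trivial ergodic invariant random subgroup of the
finitary special linear group over a finite field is the stabilizer of finitely many
independent uniform vectors and functionals. We give a short proof of their theorem from
first principles. It reads the vectors and functionals off the transvections in the random
subgroup, and needs no character theory and no ergodic theorem. The same argument covers
the finitary general linear group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$. Let $\GLi=\bigcup_n\GL_n(\Fq)$ be the group of invertible
$\NN\times\NN$ matrices that differ from the identity $I$ in finitely many entries, and
let $G=\SLi$ be the kernel of the determinant.

An \emph{invariant random subgroup} of a countable group $\Gamma$ is a
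conjugation-invariant Borel probability measure on the closed subset of $\{0,1\}^\Gamma$
formed by the subgroups \cite{AGV}. It is \emph{ergodic} if every invariant Borel set is
null or conull, or equivalently, if it is extreme among all such measures.

Examples for $G$ come from linear actions. Write $V$ for the space of all columns indexed
by $\NN$ with entries in $\Fq$, and $\hV$ for the space of all such rows. We call their
elements vectors and functionals. A matrix $g\in\GLi$ acts by $g\cdot v=gv$ and
$g\cdot\varphi=\varphi g^{-1}$. For $k,\ell\ge0$ the diagonal action on the compact group
$V^{k,\ell}=V^k\times\hV^\ell$ preserves the Haar probability measure $\Haar^{k,\ell}$.
Let $\mu_{k,\ell}$ be the law of $\Stab_G(x)$ when $x$ has law $\Haar^{k,\ell}$, and let
$\mu_\infty$ be the point mass at $\{I\}$. The following theorem of Atar and Levit settled
a conjecture of Thomas.

\begin{theorem}[{\cite[Theorem 1.1]{AL}}]\label{thm:SL}
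The measures $\mu_{k,\ell}$ with $k,\ell\ge0$, together with $\mu_\infty$, form a complete
list without repetitions of the ergodic invariant random subgroups of $\SLi$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:SL} by elementary means. The proof
treats the general linear group at the same time. For a subgroup $K\le\Fq^\times$ let
$\mu^K_{k,\ell}$ be the law of
\[
\Stab^K(x)=\{g\in\GLi : g\cdot x=x,\ \det g\in K\}
\]
when $x$ has law $\Haar^{k,\ell}$.

\begin{theorem}[{\cite[Theorem 1.2]{AL}}]\label{thm:GL}
The measures $\mu^K_{k,\ell}$ with $k,\ell\ge0$ and $K\le\Fq^\times$, together with
$\mu_\infty$, form a complete list without repetitions of the ergodic invariant random
subgroups of $\GLi$.
\end{theorem}

\subsection{Invariant measures on tuples}
Both theorems use the following characterization of the Haar measure, for which we also
give a short proof.

\begin{theorem}[{\cite[Theorem 1.3]{AL}}]\label{thm:Haar}
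Let $x=(v^1,\dots,v^k,\varphi^1,\dots,\varphi^\ell)$ be a random element of $V^{k,\ell}$
whose law $\nu$ is $G$-invariant. Suppose that almost surely the $v^i$ are linearly
independent and so are the $\varphi^j$. Then $\nu=\Haar^{k,\ell}$.
\end{theorem}

\subsection{Earlier work}
The proof of Theorem~\ref{thm:SL} in \cite{AL}, the only previous one we know of,
intersects the random subgroup with copies of the finitary alternating group. This gives a
random coloring of $\NN$, and a linear structure is then constructed on the set of colors.
That proof draws on the character classifications of Skudlarek \cite{Sk} and Thoma
\cite{Th}, on Vershik's classification of the invariant random subgroups of the finitary
symmetric group \cite{Ve}, and on the list of maximal subgroups of $\SL_n(\Fq)$ containing
a Singer cycle \cite{GM}. Theorem~\ref{thm:Haar} is proved there by joinings, matrix
counting and two applications of the pointwise ergodic theorem. We use none of these
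tools, and we quote no result of \cite{AL}.

We do keep the closing strategy of \cite{AL}, which is to attach a random fixed tuple to
the subgroup and to identify its law by Theorem~\ref{thm:Haar}. Three short arguments in
Section~\ref{sec:classification} also have counterparts there: that a finitary matrix
preserving the spans of a generic tuple fixes the tuple, that two elementary matrices
detect $k$ and $\ell$, and the handling of determinants.

Other ingredients have precedents as well. Glasner and Lederle \cite{GlLe} used recurrence
and commutators to treat the invariant random subgroups of $\SL_n(\mathbb Z)$, $n\ge3$, by
hand, and Zheng \cite{Zh} proved a commutator lemma for invariant random subgroups of
groups of homeomorphisms. Lemma~\ref{lem:exists} is in that spirit. Gnedin and Olshanski
\cite[Section 5]{GO} classified the invariant random subspaces of $\bigoplus_\NN\Fq$, and
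in particular showed that they are zero or of finite codimension. Bowen, Grigorchuk and
Kravchenko \cite{BGK} gave another proof, in terms of Haar-random linear maps.
Lemma~\ref{lem:dichotomy} is a version of that dichotomy, which we prove directly.
Studying a linear group through the centers and axes of its transvections is classical
\cite{McL,CH}, and Lemma~\ref{lem:generation} is a standard fact of that kind. Finally,
Section~\ref{sec:measures} uses the standard observation that the full group of an action
preserves all of its invariant measures \cite{KM}.

\subsection{Proof outline}
Let $H$ be a non-trivial ergodic invariant random subgroup of $G$. A transvection is a
matrix $I+u\eta$, where the column $u$ and the row $\eta$ are non-zero and finitely
supported, and $\eta u=0$. There are four steps.
\begin{enumerate}
\item By the pigeonhole principle, $H$ contains a transvection.
\item By averaging, for each $u$ the group of all $\eta$ with $\eta u=0$ and
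$I+u\eta\in H$ is zero or has finite index. The same holds with $u$ and $\eta$ exchanged.
\item One commutator then shows that the transvections in $H$ are exactly those with
$u\in U$ and $\eta\in W$, for two subspaces $U$ and $W$ of finite codimension.
\item A random choice of bases for the annihilators of $W$ and $U$ gives a Haar
distributed tuple, whose stabilizer is $H$.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:algebra} collects the linear algebra, including the commutator argument.
Section~\ref{sec:transvections} completes steps (1)--(3). Theorem~\ref{thm:Haar} is proved
in Section~\ref{sec:measures}, and Theorems \ref{thm:SL} and~\ref{thm:GL} in
Section~\ref{sec:classification}.

\subsection{Standing notations}
Let $E\le V$ and $\hE\le\hV$ be the subspaces of finitely supported columns and rows, with
standard bases $(e_i)$ and $(\eps_i)$. Let $E_n$ and $E_{>n}$ be the spans of the $e_i$
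with $i\le n$ and with $i>n$, and define $\hE_n$ and $\hE_{>n}$ likewise. The scalar
$\varphi v$ makes sense whenever $\varphi\in\hE$ or $v\in E$. It identifies $V$ with the
algebraic dual of $\hE$, and $\hV$ with that of $E$. Transposition, together with the
automorphism $g\mapsto(g^{-1})^{\mathsf T}$, exchanges vectors and functionals. We refer
to this symmetry as \emph{duality}. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

\section{Transvections in the finitary special linear group}\label{sec:algebra}

\subsection{Basic relations}
For $u\in E$ and $\eta\in\hE$ with $\eta u=0$ put $t(u,\eta)=I+u\eta$. This matrix is
unipotent, so it lies in $G$. It is a \emph{transvection} if $u\ne0$ and $\eta\ne0$.
Whenever the left-hand sides are defined, we have for $c\in\Fq$ and $g\in\GLi$
\begin{gather}
t(u,\eta)\,t(u',\eta)=t(u+u',\eta),\quad t(u,\eta)\,t(u,\eta')=t(u,\eta+\eta'),\quad
t(cu,\eta)=t(u,c\eta),\label{eq:add}\\
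g\,t(u,\eta)\,g^{-1}=t(gu,\eta g^{-1}),\label{eq:conj}\\
t(u,\eta)\cdot v=v+(\eta v)u,\qquad
t(u,\eta)\cdot\varphi=\varphi-(\varphi u)\eta.\label{eq:act}
\end{gather}
We also need the commutator relation
\begin{equation}\label{eq:comm}
[t(u,\alpha),t(a,\eta)]=t(u,\eta)
\qquad\text{if }\ \alpha u=\eta a=\eta u=0\ \text{ and }\ \alpha a=1.
\end{equation}
Indeed, $X=u\alpha$ and $Y=a\eta$ satisfy $X^2=Y^2=YX=0$ and $XY=u\eta$, so that
$(I+X)(I+Y)(I-X)(I-Y)=I+u\eta$.

\begin{lemma}\label{lem:transitive}
The group $G$ is transitive on the pairs $(u,\eta)\in E\times\hE$ with $u\ne0$, $\eta\ne0$
and $\eta u=0$. In particular it is transitive on $E\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take $n\ge3$ with $u\in E_n$ and $\eta\in\hE_n$. Choose a basis $b_1=u,b_3,\dots,b_n$ of
$E_n\cap\ker\eta$ and a vector $b_2\in E_n$ with $\eta b_2=1$. After rescaling $b_3$, the
matrix with columns $b_1,\dots,b_n$ lies in $\SL_n(\Fq)$. It takes $(e_1,\eps_2)$ to
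$(u,\eta)$.
\end{proof}

\subsection{Centers and axes}
Let $H\le\GLi$ be any subgroup. For $u\in E$ and $\eta\in\hE$ consider the sets
\[
A_H(u)=\{\alpha\in\hE:\alpha u=0,\ t(u,\alpha)\in H\},\qquad
C_H(\eta)=\{a\in E:\eta a=0,\ t(a,\eta)\in H\}.
\]
They are additive groups by \eqref{eq:add}. The main objects of the proof are
\[
U(H)=\{u\in E:[\hE:A_H(u)]<\infty\},\qquad
W(H)=\{\eta\in\hE:[E:C_H(\eta)]<\infty\}.
\]
By \eqref{eq:conj} we have $U(gHg^{-1})=g\cdot U(H)$ and $W(gHg^{-1})=g\cdot W(H)$. Both
sets are Borel functions of $H$. For instance, $[\hE:A_H(u)]$ is the supremum over $n$ of
the indices $[\hE_n:A_H(u)\cap\hE_n]$, which are locally constant in $H$.

\begin{lemma}\label{lem:rectangle}
The sets $U(H)$ and $W(H)$ are subspaces. If $u\in U(H)$, $\eta\in W(H)$ and $\eta u=0$
then $t(u,\eta)\in H$.
\end{lemma}

\begin{proof}
By \eqref{eq:add} we have $A_H(u+u')\supseteq A_H(u)\cap A_H(u')$ and
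$A_H(cu)=c^{-1}A_H(u)$ for $c\ne0$. Also $A_H(0)=\hE$. So $U(H)$ is a subspace, and by
duality so is $W(H)$.

Now let $u$ and $\eta$ be as in the statement. Since the field is finite,
\[
A=\bigcap_{c\in\Fq^\times}c\,A_H(u)\qquad\text{and}\qquad
C=\bigcap_{c\in\Fq^\times}c\,C_H(\eta)
\]
are subspaces of finite codimension in $\hE$ and $E$. For large $n$ the dimensions of
$A\cap\hE_n$ and $C\cap E_n$ add up to more than $n$, so these two spaces do not
annihilate each other. Hence there are $\alpha\in A$ and $a\in C$ with $\alpha a=1$. Both
$t(u,\alpha)$ and $t(a,\eta)$ lie in $H$, and by \eqref{eq:comm} so does $t(u,\eta)$.
\end{proof}

\subsection{Stabilizers of generic tuples}
For $x=(v^1,\dots,v^k,\varphi^1,\dots,\varphi^\ell)\in V^{k,\ell}$ put
\[
U_x=\{u\in E:\varphi^ju=0\text{ for all }j\},\qquad
W_x=\{\eta\in\hE:\eta v^i=0\text{ for all }i\}.
\]
By \eqref{eq:act}, a transvection $t(u,\eta)$ fixes $x$ if and only if $u\in U_x$ and
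$\eta\in W_x$.

Call $x$ \emph{generic} if the $v^i$ are linearly independent modulo $E$ and the
$\varphi^j$ are linearly independent modulo $\hE$. The generic tuples form a Borel set. It
is $\Haar^{k,\ell}$-conull, because each non-trivial linear combination of the $v^i$ or of
the $\varphi^j$ is Haar distributed, while $E$ and $\hE$ are countable.

\begin{lemma}\label{lem:tails}
Let $x$ be generic and $n\in\NN$.
\begin{enumerate}
\item The maps $\hE_{>n}\to\Fq^k$, $\eta\mapsto(\eta v^i)_i$ and
$E_{>n}\to\Fq^\ell$, $u\mapsto(\varphi^ju)_j$ are onto.
\item Each of $U_x$ and $W_x$ contains an element with any prescribed first $n$
coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first map were not onto, some non-trivial combination of the $v^i$ would be
annihilated by $\hE_{>n}$, and so would lie in $E_n$. Together with duality this gives
(1). Given $a\in E_n$, part (1) provides $b\in E_{>n}$ with $\varphi^jb=-\varphi^ja$ for
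all $j$, and then $a+b\in U_x$. The case of $W_x$ is dual.
\end{proof}

\begin{lemma}\label{lem:generation}
If $x$ is generic then $\Stab_G(x)$ is generated by the transvections $t(u,\eta)$ with
$u\in U_x$ and $\eta\in W_x$.
\end{lemma}

\begin{proof}
Let $g\in\Stab_G(x)$. The columns of $g-I$ lie in $U_x$ and its rows lie in $W_x$. Choose
finite-dimensional subspaces $U'\le U_x$ and $W'\le W_x$ containing these columns and rows
so as to minimize the non-negative integer
\[
\dim U'+\dim W'-2r,
\]
where $r$ is the rank of the pairing $W'\times U'\to\Fq$. Suppose that $W'$ annihilates
some non-zero $u\in U'$. By Lemma~\ref{lem:tails}(2) there is $\eta\in W_x$ with
$\eta u\ne0$. Adjoining it to $W'$ raises both $\dim W'$ and $r$ by one, contrary to
minimality. By this and the dual argument the pairing is non-degenerate. So $U'$ and $W'$
have bases $u_1,\dots,u_r$ and $\eta_1,\dots,\eta_r$ with $\eta_ju_i=\delta_{ij}$.

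Take $n$ with $g\in\SL_n(\Fq)$, $U'\le E_n$ and $W'\le\hE_n$. Then $E_n=U'\oplus N$, where
$N$ is the annihilator of $W'$ in $E_n$. The matrix $g$ preserves $U'$ and is the identity
on $N$. Its restriction to $U'$ therefore has determinant one, and by row reduction it is
a product of elementary matrices in the basis $(u_i)$. Extended by the identity on $N$,
these elementary matrices are the transvections $t(cu_i,\eta_j)$ with $i\ne j$ and
$c\in\Fq^\times$.
\end{proof}

\section{The transvections of an invariant random subgroup}\label{sec:transvections}

In this section $\Gamma$ is either $\SLi$ or $\GLi$, and $\mu\ne\mu_\infty$ is an ergodic
invariant random subgroup of $\Gamma$. We show that $U(H)$ and $W(H)$ almost surely have
finite codimension.

\begin{lemma}\label{lem:exists}
Almost every subgroup $H$ contains a transvection.
\end{lemma}

\begin{proof}
As $\Gamma$ is countable, some $g\ne I$ belongs to $H$ with positive probability. Say
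$g\in\GL_n(\Fq)$, and pick $u\in E_n$ with $w=u-gu\ne0$. For $j>n$ we have $\eps_ju=0$ and
$\eps_jg^{-1}=\eps_j$, so \eqref{eq:add} and \eqref{eq:conj} give
\[
g_j:=t(u,\eps_j)\,g\,t(u,\eps_j)^{-1}=t(u,\eps_j)\,t(-gu,\eps_j)\,g=t(w,\eps_j)\,g.
\]
By invariance, the infinitely many events $\{g_j\in H\}$ have the same positive
probability. Hence for some $i\ne j$, with positive probability $H$ contains both $g_i$
and $g_j$. It then contains the transvection $g_ig_j^{-1}=t(w,\eps_i-\eps_j)$. The event
that $H$ contains a transvection is invariant, so by ergodicity it has probability one.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
For almost every $H$, each transvection $t(u,\eta)\in H$ has $u\in U(H)$ and
$\eta\in W(H)$.
\end{lemma}

\begin{proof}
Fix a non-zero $u\in E$. Put $L=\{\eta\in\hE:\eta u=0\}$, $L_n=L\cap\hE_n$ and
$\Omega=\{H:u\notin U(H)\}$. The group $\Stab_G(u)$ preserves $\Omega$, and it is
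transitive on $L\setminus\{0\}$ by Lemma~\ref{lem:transitive}. So the number
\[
p=\mu(\{H\in\Omega:t(u,\eta)\in H\})
\]
is the same for all non-zero $\eta\in L$. For $\eta=0$ the right-hand side equals
$\mu(\Omega)\ge p$. Averaging over $\eta\in L_n$ yields
\[
p\le\int_\Omega\frac{|A_H(u)\cap L_n|}{|L_n|}\,d\mu(H).
\]
The integrand is the reciprocal of the size of the image of $L_n$ in $L/A_H(u)$. For
$H\in\Omega$ this quotient is infinite, since $[\hE:L]=q$. So the integrand tends to zero
as $n\to\infty$, and $p=0$ by bounded convergence. There are only countably many pairs
$(u,\eta)$, so the assertion about $U(H)$ follows. The one about $W(H)$ is dual.
\end{proof}

\begin{corollary}\label{cor:codim}
For almost every $H$ the subspaces $U(H)\le E$ and $W(H)\le\hE$ have finite codimension.
\end{corollary}

\begin{proof}
Let $H$ satisfy the conclusions of both lemmas, and take a transvection $t(u,\eta)\in H$.
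By Lemma~\ref{lem:dichotomy} the groups $A_H(u)$ and $C_H(\eta)$ have finite index. The
same lemma, applied to the transvections of the form $t(u,\alpha)$ and $t(a,\eta)$ in $H$,
gives $A_H(u)\subseteq W(H)$ and $C_H(\eta)\subseteq U(H)$.
\end{proof}

\section{Invariant measures on tuples of vectors and functionals}\label{sec:measures}

To prove Theorem~\ref{thm:Haar} we translate the first $n$ coordinates of a tuple by a
bijection that is pieced together from transvections.

\begin{proof}[Proof of Theorem~\ref{thm:Haar}]
First we check that $x$ is almost surely generic. A fixed non-trivial linear combination
of the $v^i$ is almost surely non-zero and has a $G$-invariant law. This law gives the
same mass to all points of the infinite orbit $E\setminus\{0\}$, so that mass is zero.
Thus the combination almost surely lies outside $E$. The functionals are treated dually.
So $\nu$ is concentrated on the set $Z$ of generic tuples.

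Fix $n\in\NN$, a vector $a\in E_n$ and an index $1\le i\le k$. Enumerate $E$, and for
$x\in Z$ let $u(x)$ be the first element of $U_x$ that agrees with $a$ in the first $n$
coordinates. It exists by Lemma~\ref{lem:tails}(2). Let $Tx$ be the tuple obtained from
$x$ by replacing $v^i$ with $v^i+u(x)$. The vector $u(x)$ is finitely supported and
depends only on the functionals of $x$, which $T$ does not change. Hence $T$ is a Borel
bijection of $Z$, whose inverse subtracts $u(x)$.

We claim that $Tx\in G\cdot x$ for every $x\in Z$. Take $m$ with $u(x)\in E_m$. By
Lemma~\ref{lem:tails}(1) there is $\eta\in\hE_{>m}$ with $\eta v^j=\delta_{ij}$ for all
$j$. Then $\eta\,u(x)=0$, and \eqref{eq:act} shows that $Tx=t(u(x),\eta)\cdot x$.

We can therefore partition $Z$ into Borel sets $Z_g$, indexed by $g\in G$, such that $T$
agrees with $g$ on $Z_g$. As $T$ is injective, every Borel set $B\subseteq Z$ satisfies
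\[
\nu(TB)=\sum_{g\in G}\nu\bigl(g\cdot(B\cap Z_g)\bigr)=\sum_{g\in G}\nu(B\cap Z_g)=\nu(B).
\]
Let $\nu_n$ be the image of $\nu$ in the finite group $E_n^k\times\hE_n^\ell$ under
truncation to the first $n$ coordinates. Since $T$ preserves $\nu$, the measure $\nu_n$ is
invariant under adding $a$ to the $i$-th vector. Here $a$ and $i$ are arbitrary, and by
duality the same holds for the functionals. So $\nu_n$ is invariant under all
translations, that is, uniform. This holds for every $n$, so $\nu=\Haar^{k,\ell}$.
\end{proof}

\begin{corollary}\label{cor:ergodic}
The measure $\Haar^{k,\ell}$ is ergodic for $G$, and hence for $\GLi$.
\end{corollary}

\begin{proof}
Its normalized restriction to an invariant set of positive measure satisfies the
hypotheses of Theorem~\ref{thm:Haar}. So that set is conull.
\end{proof}

\section{Classification of the invariant random subgroups}\label{sec:classification}

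\subsection{The fixed tuple}
Both classification theorems follow from the next statement.

\begin{proposition}\label{prop:sandwich}
Let $\Gamma$ be $\SLi$ or $\GLi$, and let $\mu\ne\mu_\infty$ be an ergodic invariant
random subgroup of $\Gamma$. There are $k,\ell\ge0$ and a random pair $(H,x)$ such that
$H$ has law $\mu$, the tuple $x$ has law $\Haar^{k,\ell}$, and almost surely
\[
\Stab_G(x)\le H\le\Stab_\Gamma(x).
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:codim} and ergodicity, the numbers $k=\codim W(H)$ and
$\ell=\codim U(H)$ are almost surely finite and constant. Let $P(H)\le V$ be the
annihilator of $W(H)$, and let $Q(H)\le\hV$ be the annihilator of $U(H)$. These are the
duals of $\hE/W(H)$ and $E/U(H)$, so they have dimensions $k$ and $\ell$. They depend
equivariantly on $H$.

Sample $H$ from $\mu$. Then choose ordered bases $v^1,\dots,v^k$ of $P(H)$ and
$\varphi^1,\dots,\varphi^\ell$ of $Q(H)$, uniformly among the finitely many possibilities,
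and let $x\in V^{k,\ell}$ be the resulting tuple.\footnote{This can be done measurably.
Take the first tuple, in a fixed enumeration of $\hE^k$, that is a basis modulo $W(H)$.
Pass to the dual basis of $P(H)$ and multiply it by an independent uniform element of
$\GL_k(\Fq)$. Treat $Q(H)$ in the same way.} By construction
\begin{equation}\label{eq:same}
U_x=U(H)\qquad\text{and}\qquad W_x=W(H).
\end{equation}
Each $g\in G$ maps the possible tuples for $H$ bijectively onto those for $gHg^{-1}$, so
the law of $x$ is $G$-invariant. By Theorem~\ref{thm:Haar} it is $\Haar^{k,\ell}$. In
particular $x$ is almost surely generic.

The inclusion $\Stab_G(x)\le H$ now follows from Lemma~\ref{lem:generation}, equation
\eqref{eq:same} and Lemma~\ref{lem:rectangle}. For the other inclusion let $h\in H$. Since
$hHh^{-1}=H$, the matrix $h$ preserves $P(H)$. Since $h-I$ has finitely many non-zero
entries, we get $hv^i-v^i\in P(H)\cap E$. This intersection is zero because $x$ is
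generic. So $h$ fixes every $v^i$, and dually it fixes every $\varphi^j$.
\end{proof}

\subsection{The special linear group}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
For $\Gamma=G$, Proposition~\ref{prop:sandwich} says that $H=\Stab_G(x)$ almost surely.
So every ergodic invariant random subgroup other than $\mu_\infty$ is some $\mu_{k,\ell}$.
Conversely, $\mu_{k,\ell}$ is an equivariant image of $\Haar^{k,\ell}$, so it is ergodic
by Corollary~\ref{cor:ergodic}. The point mass $\mu_\infty$ is ergodic as well.

It remains to tell these measures apart. For $m\ge2$ the transvection $t(e_1,\eps_m)$
fixes $x$ exactly when the first coordinate of every $\varphi^j$ and the $m$-th coordinate
of every $v^i$ vanish. Therefore
\begin{equation}\label{eq:distinct}
\begin{aligned}
\mu_{k,\ell}(\{H:t(e_1,\eps_2)\in H\})&=q^{-k-\ell},\\
\mu_{k,\ell}(\{H:t(e_1,\eps_2),\,t(e_1,\eps_3)\in H\})&=q^{-2k-\ell}.
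\end{aligned}
\end{equation}
These two numbers determine $k$ and $\ell$, and both events are $\mu_\infty$-null.
\end{proof}

\subsection{The general linear group}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Let $\mu\ne\mu_\infty$ be an ergodic invariant random subgroup of $\GLi$, and take $(H,x)$
as in Proposition~\ref{prop:sandwich}. By ergodicity the subgroup $K=\det(H)$ is almost
surely constant, so $H\le\Stab^K(x)$. Given $g\in\Stab^K(x)$, choose $h\in H$ with
$\det h=\det g$. Then $h^{-1}g\in\Stab_G(x)\le H$. Hence $H=\Stab^K(x)$ and
$\mu=\mu^K_{k,\ell}$.

Conversely, each $\mu^K_{k,\ell}$ is ergodic by Corollary~\ref{cor:ergodic}. It satisfies
\eqref{eq:distinct}, so it differs from $\mu_\infty$ and determines $k$ and $\ell$. It
also determines $K$, because $\operatorname{diag}(c,1,1,\dots)$ lies in $\Stab^K(x)$ with
positive probability if and only if $c\in K$.
\end{proof}

\end{document}
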